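\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\AVG}{\mathrm{AVG}}
\DeclareMathOperator{\ord}{ord}

\title{Tight Bounds on the Price of Privacy for Max-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well Boolean Max-CSPs of arity $k$ can be approximated when each constraint is protected by $\eps$-differential privacy. For $\eps\le1$, we prove that the Exponential Mechanism has approximation ratio $\mu+\Omega_k(\eps)$ on \emph{every} instance, where $\mu$ is the fraction of constraints that a random assignment satisfies. This matches the barrier of Dharangutte et al.\ and answers their main open question. For $\eps\ge1$, we show that the optimal ratio is $1-\Theta_k(e^{-\eps/k})$, improving both their algorithm and their impossibility result. This uses a new mechanism based on polynomial interpolation over $\F$. For Max-Cut and Max-$k$XOR, the same mechanism has ratio $e^\eps/(1+e^\eps)$ for all $\eps$ and $k$. These algorithms take exponential time. On bounded-degree instances we obtain $\mu+\Omega(\eps)$ in polynomial time, without assuming triangle-freeness.
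\end{abstract}

\section{Introduction}

In a Maximum Constraint Satisfaction Problem (Max-CSP) we are given $m$ constraints on $n$ Boolean variables, each involving at most $k$ of them, and we want to satisfy as many as we can. Standard examples are Max-$k$SAT, Max-$k$XOR, whose constraints are linear equations modulo two, and Max-Cut. An algorithm has \emph{approximation ratio} $\rho$ if in expectation it satisfies at least $\rho\cdot\OPT$ constraints, where $\OPT$ is the optimum.

When the constraints record facts about individuals, the assignment should not reveal any one of them. An algorithm is \emph{$\eps$-differentially private} ($\eps$-DP)~\cite{DMNS06} if inserting or deleting a constraint changes the probability of each output by a factor of at most $e^\eps$. For Max-Cut this is edge-level privacy. A uniformly random assignment is $0$-DP and satisfies $\AVG=\mu m$ constraints on average, so it has ratio $\mu$.

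Dharangutte, Liu, Manurangsi, Rafiey, Vajanopath and Zou~\cite{DLM26} asked for the best ratio as a function of $\eps$.\footnote{Other work on private Max-Cut allows an additive error. The shifting mechanism of Chandra et al.~\cite{CDFZ24} loses $\widetilde O(n)$ edges for constant $\eps$. Eli\'a\v{s} et al.~\cite{EKK26} recently obtained a cut of size $(0.878-\xi)\OPT-\widetilde O(n)$, for any constant $\xi>0$, in polynomial time under approximate DP. Such bounds give no ratio on sparse graphs.} For small $\eps$ they showed that it is at most $\mu+O(\eps)$. They matched this for triangle-free instances of bounded degree, for triangle-free Max-Cut, and for Max-$k$XOR with odd $k$, distinct scopes and enough constraints. For large $\eps$ they placed the best ratio between $1-O(1/\eps)$ and $1-\Omega(e^{-\eps})$. Two of the three problems they left open are information-theoretic:
\begin{quote}
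\emph{Is $\mu+\Omega(\eps)$ achievable for all Max-CSPs? How fast does the best ratio approach $1$ as $\eps$ grows?}
\end{quote}

\subsection{Our Contributions}

We answer both questions.
\begin{itemize}
\item \textbf{High-Privacy Regime} ($\eps\le1$): the ratio $\mu+\Omega_k(\eps)$ is achievable with no assumption on the predicates, the degrees, the triangles or the number of constraints.
\item \textbf{Low-Privacy Regime} ($\eps\ge1$): the optimal ratio is $1-\Theta_k(e^{-\eps/k})$. For $k\geq2$, neither of the previous bounds is tight.
\end{itemize}
Table~\ref{tab} compares the results. All of our algorithms satisfy pure DP.

\subsubsection{High-Privacy Regime: General Max-CSPs}

We prove more than a bound on the ratio. Following H{\aa}stad and Venkatesh~\cite{HV02}, we measure progress from the random assignment, and say that an algorithm \emph{captures a $\gamma$ fraction of the advantage} if its expected value is at least $\AVG+\gamma(\OPT-\AVG)$. Since $\AVG\ge\mu\cdot\OPT$, its ratio is then at least $\mu+\gamma(1-\mu)$.

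\begin{theorem}[Theorems~\ref{thm:em} and~\ref{thm:interp}(c), Proposition~\ref{prop:one}]\label{thm:A}
Let $k\ge1$ and $0<\eps\le1$. On every instance of arity at most $k$, the $\eps$-DP Exponential Mechanism captures an $\eps2^{-k}/3$ fraction of the advantage. In particular, its ratio is $\mu+\Omega_k(\eps)$. Moreover, for every $\eps>0$, the largest fraction $\gamma_k(\eps)$ that an $\eps$-DP algorithm can guarantee satisfies
\[
\tanh\left(\frac{\eps}{2(2^k-1)}\right)\le\gamma_k(\eps)\le\frac{e^\eps-1}{2^k-1}.
\]
\end{theorem}

As $\eps\to0$ the two bounds differ by a factor of two, for every $k$. Superpolynomial time is necessary unless $\mathrm{NP}\subseteq\mathrm{BPP}$, because Max-3XOR is NP-hard to approximate within any constant above $1/2$~\cite{Has01}. Under a degree bound we do get efficient algorithms.

\begin{theorem}[Informal version of Theorem~\ref{thm:poly}]
If every variable occurs in at most $D$ constraints, a \textbf{polynomial-time} $\eps$-DP algorithm has ratio $\mu+\Omega_k(\min\{\eps,1/D\})$. For triangle-free instances with arities at least two, the ratio improves to $\mu+\Omega_k(\min\{\eps,1/\sqrt D\})$.
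\end{theorem}

The polynomial-time algorithm of~\cite{DLM26} needs triangle-freeness and has ratio $\mu+\Omega_k(\eps/\sqrt D)$.

\subsubsection{Low-Privacy Regime}

\begin{theorem}[Theorems~\ref{thm:interp}(a) and~\ref{thm:hard}]
For all $k\ge2$ and $\eps>0$, the best ratio $\rho_k(\eps)$ of an $\eps$-DP algorithm on instances of arity at most $k$ satisfies
\[
1-k\,e^{-\eps/k}\le\rho_k(\eps)\le1-\frac{e^{-\eps/k}}{14k}.
\]
\end{theorem}

Particular predicates allow a faster rate. If they have degree at most $d$ over $\F$, we achieve $1-ke^{-\eps/d}$. For Max-$k$SAT the optimal ratio is $1-\Theta_k(e^{-\eps})$.

\subsubsection{Max-Cut and Max-$k$XOR}

For linear equations, a single formula covers both regimes and all arities.

\begin{theorem}[Theorems~\ref{thm:interp}(b) and~\ref{thm:xorhard}, Proposition~\ref{prop:one}]
For every $\eps>0$, an $\eps$-DP algorithm has ratio $e^\eps/(1+e^\eps)$ on all systems of XOR constraints, and hence on all Max-Cut instances. Already for Max-Cut, neither its gain over $1/2$ nor its distance from $1$ can be improved by more than a factor of two. When the arity is unrestricted, the optimal ratio is $1-(1+o(1))e^{-\eps}$ as $\eps\to\infty$.
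\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Algorithm of~\cite{DLM26} & Our algorithm & Upper bound\\
\hline
Max-CSP, small $\eps$ & $\mu+\Omega(\eps/\sqrt D)$, triangle-free & $\mu+\Omega(\eps)$ & $\mu+O(\eps)$\\
Max-Cut, small $\eps$ & $\frac12+\Omega(\eps/\ln(1/\eps))$, large $m$ & $e^\eps/(1+e^\eps)$ & $1-e^{-\eps}/2$\\
Max-$k$XOR, even $k$, small $\eps$ & $\frac12+\Omega(\eps^3)$, triangle-free & $e^\eps/(1+e^\eps)$ & $1-e^{-\eps}/2$\\
Max-CSP, large $\eps$ & $1-O(1/\eps)$ & $1-O(e^{-\eps/k})$ & $1-\Omega(e^{-\eps/k})$\\
Max-$k$SAT, large $\eps$ & $1-O(1/\eps)$ & $1-2e^{-\eps}$ & $1-2^{-k}e^{-\eps}$\\
\hline
\end{tabular}
\caption{Approximation ratios for constant $k$. Our algorithms in this table need no structural assumption. The upper bound in the fourth row is new; the others come from the one-constraint argument of~\cite{DLM26}.}\label{tab}
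\end{table}

\section{Technical Overview}

\subsection{The Exponential Mechanism Beats Random}

The usual analysis of the Exponential Mechanism~\cite{MT07} gives additive error $O(n/\eps)$, which can exceed $m$. We instead bound its partition function. If $f$ has mean zero and integer Fourier coefficients, we show that
\[
\E\,e^{\beta f}\ge(\cosh\beta)^{\max f}\qquad(\beta\ge0).
\]
For nonnegative coefficients this follows from Griffiths' inequality~\cite{KS68}. To handle arbitrary signs, we pick a term of $f$ that agrees with a maximizer, and either delete it or restrict to the hyperplane on which it is satisfied. Both operations keep the coefficients integral, so we can induct on $\max f$. The splitting identity is that of Fortuin and Kasteleyn~\cite{FK72}, and eliminating equations one at a time is familiar from work on Max-Lin above average~\cite{CGJ10}.

\subsection{Selecting by Interpolation}

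For large $\eps$ the Exponential Mechanism can lose an $\Omega(1/\eps)$ fraction. Take the constraints $x_0\Rightarrow x_i$ for $i\le s$, and about $s/(4\eps)$ copies of the constraint $x_0=1$. For large $s$, the $2^s$ assignments with $x_0=0$ outweigh all the others.

Our mechanism limits how many suboptimal assignments can compete. It draws a random degree $r$, greedily builds a cheapest set of interpolation conditions for polynomials of degree $r$ over $\F$, and outputs the point at which a random one of these conditions is imposed. The number of conditions does not depend on the input, so no normalizing constant is needed. Adding a constraint can be undone by multiplying by a low-degree polynomial, which only shifts $r$. This gives privacy. Utility again follows by deleting a term or restricting to a hyperplane.

The privacy proof is an algebraic counterpart of the shifting argument of~\cite{DMN23,CDFZ24}, where a change of input is undone by translating the noise. Greedy bases and dimension counts have been used to count optimal cuts~\cite{Has88,CKK16}. We use vanishing orders as in the method of multiplicities~\cite{DKSS13}, and our hyperplane step is the Castelnuovo inequality from the Horace method~\cite{Hir85}.

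\subsection{Where the Exponent $\eps/k$ Comes From}

With $O(kt)$ binary constraints we can force each of $k$ groups of $t$ variables to contain at most one true variable. A single additional AND constraint then selects one of $t^k$ mutually exclusive solutions. A private algorithm cannot reliably find it once $t^k\gg e^\eps$, so it loses about one constraint out of $O(ke^{\eps/k})$.

\section{Preliminaries}

\subsection{Constraint Satisfaction Problems}

Assignments are points of $\F^n$. An instance $\Phi$ is a finite multiset of $m$ constraints. Each is a nonconstant $\{0,1\}$-valued predicate, and its \emph{scope} is the set of variables on which it depends. The size of the scope is its \emph{arity}. Let $\val(x)$ be the number of constraints that $x$ satisfies. Its maximum is $\OPT$ and its mean is $\AVG=\mu m$. If all arities are at most $k$, then $1-\mu\ge2^{-k}$.

An instance has \emph{degree at most $D$} if each variable lies in at most $D$ scopes. It is \emph{triangle-free} if any two constraints share at most one variable, and no three constraints pairwise share three distinct variables.

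\paragraph{Fourier representation.}
Write $f:\F^n\to\mathbb R$ as $\sum_S\widehat f(S)\chi_S$, where $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$, and let $\bar f=\widehat f(\varnothing)$ be its mean. We call $f$ \emph{integral} if $\widehat f(S)\in\mathbb Z$ for all $S\neq\varnothing$. This property is invariant under affine changes of coordinates, so it makes sense for functions on an affine hyperplane $H\cong\F^{n-1}$. For arity at most $k$, the function $2^k\val$ is integral. For XOR constraints of any arity, $2\val$ is integral.

\begin{lemma}\label{lem:peel}
Let $f$ be integral and $z\in\F^n$. Then $M=f(z)-\bar f$ is an integer. If $M>0$, there is an affine hyperplane $H\ni z$ such that, with $\chi=2\cdot\one_H-1$, both $f-\chi$ and $f|_H$ are integral, and $f|_H$ has mean $\bar f+c$ for an integer $c\ge1$.
\end{lemma}
\begin{proof}
We have $M=\sum_{S\ne\varnothing}\widehat f(S)\chi_S(z)$. If $M>0$, some term $c=\widehat f(S)\chi_S(z)$ is positive. Take $H=\{x:\chi_S(x)=\chi_S(z)\}$, so that $\chi=\pm\chi_S$. On $H$, the term $\widehat f(S)\chi_S$ equals $c$, and every $\chi_T$ with $T\notin\{\varnothing,S\}$ is a nonconstant character up to sign.
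\end{proof}

In Section~\ref{sec:poly} we use the following fact. If $g$ has Fourier degree at most $k-1$, then under the uniform distribution
\begin{equation}\label{eq:anti}
\Pr\big[|g|\ge\|g\|_2/2\big]\ge9^{-k}.
\end{equation}
This is the Paley--Zygmund inequality applied to $g^2$, together with Bonami's bound $\E g^4\le9^{k-1}(\E g^2)^2$~\cite[Section~9.1]{OD14}.

\subsection{Differential Privacy}

The variables are public. Two instances are \emph{neighbors} if they differ by the insertion of one constraint. An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\mathcal A(\Phi)\in\mathcal S]\le e^\eps\Pr[\mathcal A(\Phi')\in\mathcal S]+\delta$ for all neighbors $\Phi,\Phi'$, in either order, and all sets $\mathcal S$ of outputs. It is $\eps$-DP if this holds with $\delta=0$.

\section{Private Max-CSP on General Instances}

\begin{algo}[Exponential Mechanism~\cite{MT07}]\label{alg:em}
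Output $x\in\F^n$ with probability proportional to $\exp(\eps\cdot\val(x))$.
\end{algo}

\begin{lemma}\label{lem:cosh}
If $f$ is integral, $z\in\F^n$ and $\beta\ge0$, then for uniform $x$,
\[
\E\,e^{\beta(f(x)-\bar f)}\ge(\cosh\beta)^{f(z)-\bar f}.
\]
\end{lemma}
\begin{proof}
Assume $\bar f=0$. We induct on the integer $M=f(z)$, for all $n$ at once. If $M\le0$, the left side is at least $1$ by Jensen's inequality and the right side is at most $1$.

Otherwise take $H,\chi,c$ from Lemma~\ref{lem:peel} and put $g=f-\chi$. Then $g$ is integral, $\bar g=0$ and $g(z)=M-1$. The restriction $g|_H=f|_H-1$ is integral and has mean $c-1$, and its value at $z$ exceeds its mean by $M-c<M$. Since $e^{\beta\chi}=e^{-\beta}+2\sinh\beta\cdot\one_H$ and $H$ has probability $1/2$, induction gives
\begin{align*}
\E\,e^{\beta f}&=e^{-\beta}\,\E\,e^{\beta g}+\sinh\beta\cdot\E\big[e^{\beta g}\mid H\big]\\
&\ge e^{-\beta}(\cosh\beta)^{M-1}+\sinh\beta\cdot e^{\beta(c-1)}(\cosh\beta)^{M-c}\\
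&\ge(e^{-\beta}+\sinh\beta)(\cosh\beta)^{M-1}=(\cosh\beta)^M.
\end{align*}
The last inequality uses $e^\beta\ge\cosh\beta$ and $c\ge1$.
\end{proof}

\begin{theorem}\label{thm:em}
Algorithm~\ref{alg:em} is $\eps$-DP. On every instance of arity at most $k$, it captures a $(\ln\cosh\beta)/\beta$ fraction of the advantage, where $\beta=\eps2^{-k}$. For $\eps\le1$ this fraction is at least $\eps2^{-k}/3$.
\end{theorem}
\begin{proof}
We begin with privacy. Inserting a constraint multiplies each weight, and hence their sum, by a factor in $[1,e^\eps]$. Each output probability therefore changes by a factor in $[e^{-\eps},e^\eps]$.

For utility, let $f=2^k(\val-\AVG)$, which is integral and has mean zero. The function $\phi(t)=\ln\E\,e^{tf}$ is convex, $\phi(0)=0$, and $\phi'(\beta)$ is the expectation of $f$ at the output of the algorithm. Applying Lemma~\ref{lem:cosh} at a maximizer of $f$ gives
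\[
\phi'(\beta)\ge\frac{\phi(\beta)}\beta\ge\frac{\ln\cosh\beta}\beta\cdot2^k(\OPT-\AVG).
\]
Divide by $2^k$. Finally, $\ln\cosh\beta\ge\beta^2/2-\beta^4/12\ge\beta^2/3$ for $\beta\le1$.
\end{proof}

\section{Better Approximations by Interpolation}

\subsection{The Interpolation Mechanism}

Let $R_r$ be the space of polynomials in $\F[X_1,\dots,X_n]$ of total degree at most $r$, with $R_{-1}=\{0\}$. These are formal polynomials: we do not identify $X_i^2$ with $X_i$. Thus $\dim R_r=\binom{n+r}n$. The \emph{order} $\ord_xp$ of $p$ at $x\in\F^n$ is the least total degree of a monomial of $p(x+X)$, with $\ord_x0=\infty$. We have $\ord_x(hp)=\ord_xh+\ord_xp$. Invertible affine changes of coordinates preserve degrees and orders.

A \emph{jet} is a pair $(x,\alpha)\in\F^n\times\mathbb Z_{\ge0}^n$, viewed as the linear functional that sends $p$ to the coefficient of $X^\alpha$ in $p(x+X)$. Its \emph{location} is $x$ and its \emph{order} is $|\alpha|=\sum_i\alpha_i$. The jets span the dual space $R_r^*$, and those of order greater than $r$ are zero on $R_r$. Fix public total orders on $\F^n$ and on $\mathbb Z_{\ge0}^n$, and write $\prec$ for the first.

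\begin{algo}[Interpolation Mechanism]\label{alg:interp}
The input is a cost function $u:\F^n\to\mathbb Z$ and a parameter $\theta\in(0,1)$.
\begin{enumerate}
\item \textbf{(Random degree).} Draw $r\ge0$ with probability $(1-\theta)^{n+1}\theta^r\binom{n+r}n$.
\item \textbf{(Sorting).} Give the jet $(x,\alpha)$ the \emph{weight} $u(x)+|\alpha|$. Sort the jets of order at most $r$ by increasing weight, breaking ties first by $x$ and then by $\alpha$.
\item \textbf{(Greedy basis).} Scan this list and keep each jet that is not in the span of the earlier ones in $R_r^*$. Call the resulting basis $B_r(u)$.
\item \textbf{(Output).} Return the location of a uniformly random element of $B_r(u)$.
\end{enumerate}
\end{algo}

The probabilities in Step~1 sum to one by the negative binomial theorem. Step~3 is Gaussian elimination, and for fixed $\theta$ its expected running time is exponential in $n$. If $N_r^u(x)$ counts the jets of $B_r(u)$ located at $x$, then the output distribution is
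\begin{equation}\label{eq:pi}
\pi_u(x)=(1-\theta)^{n+1}\sum_{r\ge0}\theta^rN_r^u(x).
\end{equation}
We use two standard properties of the greedy basis. It has minimum total weight among all bases consisting of jets, and the number of jets that it takes from any prefix of the list equals the rank of that prefix.

\subsection{Privacy}

\begin{lemma}\label{lem:shift}
Let $u,u'$ be cost functions, $\Delta=u'-u$, and $x\in\F^n$. Suppose that a polynomial $h$ of degree at most $d$ satisfies $h(x)=1$ and
\[
\ord_yh\ge\Delta(x)-\Delta(y)\qquad\text{for all }y\in\F^n.
\]
Then $\pi_{u'}(x)\ge\theta^d\pi_u(x)$.
\end{lemma}
\begin{proof}
Fix $r$ and $a\geq0$. The jets of order $a$ at $x$ form a consecutive block of the list for $u$. The common kernel of the jets before this block is
\[
V_r^u=\big\{p\in R_r:\ \ord_yp\ge a+u(x)-u(y)+\one[y\prec x]\ \text{ for all }y\big\}.
\]
Let $T(p)$ be the homogeneous part of degree $a$ of $p(x+X)$. The number of jets that $B_r(u)$ takes from the block is the rank of the block on this kernel, namely $\dim T(V_r^u)$.

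If $p\in V_r^u$, then $hp\in V_{r+d}^{u'}$, because orders add. Also $T(hp)=T(p)$, because $\ord_xp\ge a$ and $h(x)=1$. Hence $T(V_r^u)\subseteq T(V_{r+d}^{u'})$. Summing dimensions over $a$ gives $N_{r+d}^{u'}(x)\ge N_r^u(x)$, and the claim follows from~\eqref{eq:pi}.
\end{proof}

\subsection{Utility}

Let $w_r(u)$ be the total weight of $B_r(u)$, and define
\[
W(u)=(1-\theta)^{n+1}\sum_{r\ge0}\theta^rw_r(u),\qquad\Lambda(u)=W(u)-W(0),\qquad q=\frac\theta{1+\theta}.
\]
The series converges because $w_r(u)$ grows polynomially in $r$. For every integer $c$ we have $\Lambda(u+c)=\Lambda(u)+c$. The orders of the jets in $B_r(u)$ sum to at least $w_r(0)$, so $\sum_xN_r^u(x)u(x)\le w_r(u)-w_r(0)$. Therefore
\begin{equation}\label{eq:loss}
\E_{x\sim\pi_u}[u(x)]\le\Lambda(u).
\end{equation}
We first bound $\Lambda(u)$ by the cost of a noisy copy of any fixed assignment.

\begin{lemma}\label{lem:noise}
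We have $W(0)=n\theta^2/(1-\theta^2)$. If $\xi\in\F^n$ has independent coordinates, each equal to $1$ with probability $q$, then $\Lambda(u)\le\E\,u(z+\xi)$ for every $z\in\F^n$. In particular, $\Lambda(u)\le\bar u$.
\end{lemma}
\begin{proof}
For $\omega\in\mathbb Z_{\ge0}^n$, define a polynomial and a jet by
\[
p_\omega=\prod_{i=1}^n(X_i+z_i)^{\lceil\omega_i/2\rceil}(X_i+z_i+1)^{\lfloor\omega_i/2\rfloor},\qquad J_\omega=\big(z+(\omega\bmod2),\ \lfloor\omega/2\rfloor\big),
\]
where the operations on $\omega$ are coordinatewise. When $n=1$, comparing orders shows that $J_{\omega'}(p_\omega)$ is $0$ for $\omega'<\omega$ and $1$ for $\omega'=\omega$. Taking products, in general $J_\omega(p_\omega)=1$, and $J_{\omega'}(p_\omega)=0$ unless $\omega'\ge\omega$ coordinatewise. Since $\deg p_\omega=|\omega|$, triangularity shows that $\{p_\omega:|\omega|\le r\}$ is a basis of $R_r$ and $\{J_\omega:|\omega|\le r\}$ is a basis of $R_r^*$.

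Put $\ell(\omega)=\sum_i\lfloor\omega_i/2\rfloor$. This is the order of $J_\omega$, and $p_\omega$ has order at least $\ell(\omega)$ at every point. For any basis of jets, the matrix of its values on the $p_\omega$ is invertible. We can therefore match its jets bijectively to the $p_\omega$ so that all matched values are nonzero. The jet matched to $p_\omega$ has order at least $\ell(\omega)$. Consequently,
\[
w_r(0)=\sum_{|\omega|\le r}\ell(\omega),\qquad w_r(u)\le w_r(0)+\sum_{|\omega|\le r}u\big(z+(\omega\bmod2)\big).
\]
Multiply by $(1-\theta)^{n+1}\theta^r$ and sum over $r$. Each $\omega$ receives the coefficient $(1-\theta)^n\theta^{|\omega|}$, so the sums become expectations over independent geometric variables $\omega_i$. These satisfy $\E\lfloor\omega_i/2\rfloor=\sum_{a\ge1}\theta^{2a}=\theta^2/(1-\theta^2)$ and $\Pr[\omega_i\text{ is odd}]=q$. This proves the first two claims. Averaging over $z$ gives the third.
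\end{proof}

For integer $u\ge0$, the number of jets in $B_r(u)$ of weight at least $j$ is the dimension of the common kernel of all lighter jets. Hence
\begin{equation}\label{eq:layers}
w_r(u)=\sum_{j\ge1}\dim I_r^u(j),\qquad I_r^u(j)=\{p\in R_r:\ord_xp\ge j-u(x)\text{ for all }x\}.
\end{equation}
It follows that $\Lambda$ is invariant under affine changes of coordinates. We may thus write $\Lambda(u|_H)$ for the same quantity on a hyperplane $H\cong\F^{n-1}$.

\begin{lemma}\label{lem:horace}
For every affine hyperplane $H$,
\[
\Lambda(u)\le\theta\,\Lambda(u+\one_H)+(1-\theta)\,\Lambda(u|_H)-\theta q.
\]
\end{lemma}
\begin{proof}
We may assume that $u\ge0$ and $H=\{x_n=0\}$. Setting $X_n=0$ does not decrease orders at points of $H$, so it maps $I_r^u(j)$ into the corresponding space for $u|_H$. Since $\ord_xX_n=\one_H(x)$, the kernel of this map is $X_n\cdot I_{r-1}^{u+\one_H}(j)$. By~\eqref{eq:layers},
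\[
w_r(u)\le w_{r-1}(u+\one_H)+w_r(u|_H),
\]
where $w_{-1}=0$. Summing over $r$ gives $W(u)\le\theta W(u+\one_H)+(1-\theta)W(u|_H)$. Now subtract $W(0)$. By Lemma~\ref{lem:noise}, its value in dimension $n-1$ is smaller by $\theta^2/(1-\theta^2)$, and $(1-\theta)\theta^2/(1-\theta^2)=\theta q$.
\end{proof}

\begin{lemma}\label{lem:xor}
If $u$ is integer-valued and $2u$ is integral, then for every $z\in\F^n$,
\[
\Lambda(u)\le u(z)+2q\,(\bar u-u(z)).
\]
\end{lemma}
\begin{proof}
We induct on the integer $M=2(\bar u-u(z))$. If $M\le0$, then $\Lambda(u)\le\bar u=u(z)+M/2\le u(z)+qM$, because $q<1/2$.

Otherwise apply Lemma~\ref{lem:peel} to $f=-2u$, and put $u'=u+\one_H-1$. Both $u'$ and $u|_H$ satisfy the hypothesis and take the value $u(z)$ at $z$. Their parameters are $M-1$ and $M-c\le M-1$. By Lemma~\ref{lem:horace} and induction,
\[
\Lambda(u)\le\theta\big(\Lambda(u')+1\big)+(1-\theta)\Lambda(u|_H)-\theta q\le u(z)+q(M-1)+\theta(1-q).
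\]
Since $\theta(1-q)=q$, we are done.
\end{proof}

\subsection{Guarantees for Max-CSP, Max-$k$XOR and Max-SAT}

\begin{theorem}\label{thm:interp}
For every $\eps>0$ there are $\eps$-DP algorithms with the following guarantees.
\begin{enumerate}
\item[(a)] For predicates of arity at most $k$ and $\F$-degree at most $d$, the ratio is at least $(1+e^{-\eps/d})^{-k}\ge1-ke^{-\eps/d}$. Taking $d=k$ covers all predicates of arity at most $k$.
\item[(b)] For XOR constraints of any arity, a $\tanh(\eps/2)$ fraction of the advantage is captured. The ratio is therefore at least $e^\eps/(1+e^\eps)$.
\item[(c)] For all predicates of arity at most $k$, a $\tanh\big(\eps/(2(2^k-1))\big)$ fraction of the advantage is captured.
\item[(d)] For Max-SAT with clauses of any length, the ratio is at least $\tanh(\eps/2)\ge1-2e^{-\eps}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $z$ be an optimal assignment.

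(a) Run Algorithm~\ref{alg:interp} with $u=m-\val$ and $\theta=e^{-\eps/d}$. For neighbors that differ in a constraint $P$, we have $\Delta=\pm(1-P)$. Represent $P$ by a polynomial of degree at most $d$, and let $h$ be whichever of $P$ and $1+P$ equals $1$ at $x$. Then $h$ vanishes wherever $\Delta(y)\ne\Delta(x)$, so Lemma~\ref{lem:shift} gives $\eps$-DP. By~\eqref{eq:loss} and Lemma~\ref{lem:noise}, the expected value is at least $\E\,\val(z+\xi)$. A constraint satisfied by $z$ remains satisfied if $\xi$ is zero on its scope. This has probability at least $(1-q)^k=(1+\theta)^{-k}$.

(b) Use the same algorithm with $d=1$. Now $2u$ is integral, so~\eqref{eq:loss} and Lemma~\ref{lem:xor} show that the expected value is at least $\OPT-2q(\OPT-\AVG)$. Here $1-2q=\tanh(\eps/2)$ and $\mu=1/2$.

(c) Take $u=2^{k-1}(m-\val)$ and $\theta=e^{-\eps/(2^k-1)}$. Again $2u$ is integral, so a $1-2q$ fraction is captured, which is the stated amount. For privacy, let the differing constraint have scope $S$ of size $s$, and set
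\[
h=\prod_{\varnothing\ne T\subseteq S}\Big(1+\sum_{i\in T}(X_i+x_i)\Big)^{2^{k-s}}.
\]
Then $h(x)=1$ and $\deg h\le2^k-1$. If $\Delta(y)\ne\Delta(x)$, then $y$ differs from $x$ on $S$, so exactly $2^{s-1}$ of the affine forms vanish at $y$. Thus $\ord_yh=2^{k-1}=|\Delta(x)-\Delta(y)|$, and Lemma~\ref{lem:shift} applies.

(d) Put $\theta=e^{-\eps}$. Keep each clause independently with probability $1-\theta$, and run Algorithm~\ref{alg:interp} with $u$ counting the violated clauses in the sample.

Inserting a clause $C$ into the sample increases the probability of $x$ by a factor of at most $1/\theta$. To see this, apply Lemma~\ref{lem:shift} to the deletion of $C$. If $x$ satisfies $C$, take $h$ to be a literal of $C$ that is true at $x$; otherwise take $h=1$. A clause inserted into the \emph{input} is discarded with probability $\theta$. The probability of $x$ therefore changes by a factor in $[\theta,1/\theta]$, which is $\eps$-DP.

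A clause satisfied by $z$ is sampled with probability $1-\theta$, and $z+\xi$ satisfies it with probability at least $1-q$. By~\eqref{eq:loss} and Lemma~\ref{lem:noise}, the expected number of satisfied clauses in the sample alone is at least $(1-\theta)(1-q)\OPT=\tanh(\eps/2)\OPT$.
\end{proof}

\section{Polynomial Time on Bounded-Degree Instances}\label{sec:poly}

In this section we write assignments as signs $x_i\in\{\pm1\}$. Let $\partial_iP$ be half the difference between the values of $P$ at $x_i=+1$ and at $x_i=-1$, so $|\partial_iP|\le1/2$. Let $\psi(t)$ be the point of $[-\sqrt D,\sqrt D]$ nearest to $t$, and note that $t\psi(t)\ge\min\{t^2,D\}$.

The first algorithm is a noisy form of the method of conditional expectations. The second keeps the random partition of~\cite{BMO15,DLM26}, but replaces randomized response by a clipped linear rule.

\begin{algo}[Bounded degree]\label{alg:seq}
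Set $\tau=\min\{\eps,1/D\}/(2k)$. For $i=1,\dots,n$ in turn, compute
\[
g_i=\sum_{S:\,\max S=i}\widehat{\val}(S)\prod_{j\in S\setminus\{i\}}x_j
\]
and draw the sign $x_i$ with mean $\tau\psi(g_i)$.
\end{algo}

\begin{algo}[Bounded degree, triangle-free]\label{alg:tf}
Set $\tau=\min\{\eps,1/\sqrt D\}/2$.
\begin{enumerate}
\item \textbf{(Partition).} Split the variables uniformly at random into $F$ and $G$. A constraint is \emph{active} if exactly one of its variables is in $G$. For $j\in G$, let $N_j$ be the multiset of active constraints containing $j$, and put $T_j=\sum_{P\in N_j}\partial_jP$.
\item \textbf{(Signs in $F$).} Draw independent uniform vectors $y$ and $y^{(j)}$, $j\in G$, from $\{\pm1\}^F$. Set $x_F=y$.
\item \textbf{(Signs in $G$).} Independently for each $j\in G$, draw $x_j$ with mean $\tau\psi(Z_j)$, where $Z_j=T_j(y)-T_j(y^{(j)})$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:poly}
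Fix $k$, and let $0<\eps\le1$ and $D\ge1$. Algorithms~\ref{alg:seq} and~\ref{alg:tf} run in polynomial time and are $\eps$-DP on all instances of arity at most $k$. On instances of degree at most $D$:
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:seq} captures a $2^{-O(k)}\min\{\eps,1/D\}$ fraction of the advantage.
\item[(b)] If the instance is triangle-free and all arities are at least two, Algorithm~\ref{alg:tf} has expected value at least $\big(\mu+2^{-O(k)}\min\{\eps,1/\sqrt D\}\big)m$.
\end{enumerate}
\end{theorem}
\begin{proof}
The running times are clear, since each constraint has at most $2^k$ Fourier coefficients. For privacy, note that every sign is drawn with mean in $[-1/2,1/2]$. In Algorithm~\ref{alg:seq}, a constraint $P$ contributes to $g_i$ the average of $\partial_iP$ over the later variables. For a fixed output it thus changes at most $k$ of the means, each by at most $\tau/2$. The probability of that output changes by a factor of at most $(1+\tau)^k\le e^\eps$. In Algorithm~\ref{alg:tf}, condition on Steps~1 and~2. A constraint changes at most one $Z_j$, by at most $1$, so the factor is at most $1+2\tau\le e^\eps$.

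(a) Since $\val=\AVG+\sum_ix_ig_i$, the expected gain over $\AVG$ is $\tau\sum_i\E[g_i\psi(g_i)]$. Fix $i$. The polynomial $g_i$ depends on a set $A$ of at most $kD$ variables. Let $\nu$ be their joint law under the algorithm, and let $U$ be the uniform law. Given the earlier signs in $A$, each sign in $A$ has mean at most $b=\tau\sqrt D$ in absolute value. Summing out one variable at a time, and using $b^2|A|\le1/4$, gives
\[
\sum_v\frac{U(v)^2}{\nu(v)}\le(1-b^2)^{-|A|}\le\frac43.
\]
By Cauchy--Schwarz, $\nu(\mathcal S)\ge\frac34U(\mathcal S)^2$ for every event $\mathcal S$. With~\eqref{eq:anti}, this yields
\[
\E[g_i\psi(g_i)]\ge\tfrac34\,81^{-k}\min\{\|g_i\|_2^2/4,\ D\},
\]
where the norm is taken under $U$. Put $a_i=\sum_{\max S=i}|\widehat{\val}(S)|$. The coefficients are multiples of $2^{-k}$, so $\|g_i\|_2^2\ge2^{-k}a_i$. The degree bound gives $a_i\le2^kD$. The minimum above is therefore at least $2^{-k-2}a_i$. Finally, $\sum_ia_i\ge\OPT-\AVG$.

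(b) Condition on the partition. Each $Z_j$ is symmetric, so each $x_j$ is uniform. Apart from independent randomness, $x_j$ depends only on the signs in the set $A_j\subseteq F$ of variables that occur in $N_j$. Consider an inactive constraint with scope $S$. By triangle-freeness, the sets $A_j$ for $j\in S\cap G$ are disjoint from $S$ and from each other. The signs in $S$ are thus independent and uniform, and this constraint gains nothing and loses nothing.

An active constraint $P\in N_j$ equals $x_j\partial_jP(y)$ plus a function of $y$ with mean $\bar P$. The total expected gain is therefore
\[
\sum_{j\in G}\E[x_jT_j(y)]=\tau\sum_{j\in G}\E[\psi(Z_j)T_j(y)]=\frac\tau2\sum_{j\in G}\E[Z_j\psi(Z_j)],
\]
where the last step exchanges $y$ and $y^{(j)}$. Each $\partial_jP$ is nonconstant, since otherwise $P$ would either ignore $x_j$ or depend only on $x_j$. Its Fourier coefficients are multiples of $2^{-k}$, so its variance is at least $4^{-k}$. The terms of $T_j$ use disjoint variables, and hence $\|Z_j\|_2^2\ge2\cdot4^{-k}|N_j|$. Now~\eqref{eq:anti} and $|N_j|\le D$ give $\E[Z_j\psi(Z_j)]\ge36^{-k}|N_j|/2$. Each constraint is active with probability at least $2^{-k}$, so averaging over the partition completes the proof.
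\end{proof}

\section{Hardness Results}

\subsection{One Constraint}

We first restate the argument of~\cite[Section~6.1]{DLM26} in the form that we need.

\begin{proposition}\label{prop:one}
Let $C$ be a random constraint that every fixed assignment satisfies with probability at most $p$. For every $\eps$-DP algorithm there is a realization of $C$ that the algorithm, run on the instance $\{C\}$, satisfies with probability at most $\min\{e^\eps p,\ 1-e^{-\eps}(1-p)\}$.
\end{proposition}
\begin{proof}
Some realization is satisfied with probability at most $p$ by the output on the empty instance. Apply the definition of privacy to this event and to its complement.
\end{proof}

Negating the inputs of a predicate at random gives $p=\mu$. For the AND of $k$ literals, this shows that $\gamma_k(\eps)\le(e^\eps-1)/(2^k-1)$. It also bounds the ratio by $1-e^{-\eps}/2$ for Max-$k$XOR and by $1-2^{-k}e^{-\eps}$ for Max-$k$SAT. For Max-Cut, a random edge has $p\le n/(2(n-1))$, which gives the bound $1-e^{-\eps}/2$ as $n\to\infty$.

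\subsection{A Tight Upper Bound in the Low-Privacy Regime}

\begin{theorem}\label{thm:hard}
Let $k\ge2$, $\eps\ge0$ and $\delta\le1/4$. If an $(\eps,\delta)$-DP algorithm has ratio $\rho$ on all satisfiable instances of arity at most $k$, then $1-\rho\ge e^{-\eps/k}/(14k)$.
\end{theorem}
\begin{proof}
Let $t=\lceil2e^{\eps/k}\rceil$. Take $k$ disjoint full binary trees with $t$ leaves each, and one variable per node. For each internal node $v$ with children $a,b$, impose
\[
a\Rightarrow v,\qquad b\Rightarrow v,\qquad\neg(a\wedge b).
\]
Call this instance $\Phi$. A satisfying assignment has at most one true leaf in each tree, since two true leaves would make both children of their lowest common ancestor true.

For each of the $t^k$ choices $J$ of one leaf per tree, let $\Phi_J$ be $\Phi$ together with the AND of these leaves. It has $m=3k(t-1)+1\le7ke^{\eps/k}$ constraints. It is satisfied by making exactly the chosen root-to-leaf paths true. The sets $\mathcal S_J$ of assignments that satisfy $\Phi_J$ are pairwise disjoint. Hence some $J$ has $\Pr[\mathcal A(\Phi)\in\mathcal S_J]\le t^{-k}\le2^{-k}e^{-\eps}$. By privacy,
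\[
\Pr[\mathcal A(\Phi_J)\in\mathcal S_J]\le2^{-k}+\delta\le\tfrac12.
\]
On $\Phi_J$ the algorithm therefore violates at least $1/2$ a constraint in expectation, so $(1-\rho)m\ge1/2$.
\end{proof}

\subsection{The Sharp Constant for XOR Constraints}

\begin{theorem}\label{thm:xorhard}
If an $\eps$-DP algorithm has ratio $\rho$ on all systems of XOR constraints of unrestricted arity, then $1-\rho\ge e^{-\eps}\big(1-O(e^{-\eps/3})\big)$.
\end{theorem}
\begin{proof}
Put $\theta=e^{-\eps}$, $K=\lceil e^{\eps/3}\rceil$ and $L=K^2$. We may assume that $K\ge2$ and $1-\rho\le\theta$. The variables are $z\in\F^K$ and $y_j$ for $j\in\mathbb Z/L\mathbb Z$.

The \emph{core} equations are $z_a=0$ for $a\in[K]$, and $\sum_az_a=1$. Every $z$ violates at least one of them, and it violates exactly one if and only if its Hamming weight is at most $1$.

Choose $a^*\in[K]$ uniformly. Then choose $r_1,\dots,r_L\in\F^K$ uniformly, subject to their sum being the $a^*$-th unit vector. The \emph{ring} equations are
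\[
e_j:\qquad y_j+y_{j+1}+\langle r_j,z\rangle=\one[j=1].
\]
For a given $z$, any $L-1$ of them can be solved, and all $L$ can be solved if and only if $z_{a^*}=1$. The full instance $\Phi$ has $m=L+K+1$ equations and optimum $m-1$.

Let $\Phi_j$ be $\Phi$ without $e_j$. It is independent of $a^*$. Its optimal assignments satisfy all remaining ring equations and have $z$ of weight at most $1$. On $\Phi_j$ the expected loss of the algorithm is at most $\theta m$, so its output is optimal with probability at least $1-\theta m$. Given this, $z_{a^*}=0$ with probability at least $1-1/K$, and then $e_j$ is violated.

Let $\mathcal S_j$ be the set of assignments for which $e_j$ is the only violated ring equation. Applying privacy for each realization of $\Phi$ and then averaging gives
\[
\Pr[\mathcal A(\Phi)\in\mathcal S_j]\ge\theta\Pr[\mathcal A(\Phi_j)\in\mathcal S_j]\ge\theta(1-\theta m)(1-1/K).
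\]
The sets $\mathcal S_j$ are disjoint, and every assignment in them is suboptimal for $\Phi$. Hence
\[
(1-\rho)m\ge L\theta(1-\theta m)(1-1/K).
\]
Each of $\theta m$, $1/K$ and $1-L/m$ is $O(e^{-\eps/3})$, which proves the theorem.
\end{proof}

\section{Conclusion and Open Questions}

For every fixed arity, the best private approximation ratio is $\mu+\Theta(\eps)$ under high privacy and $1-\Theta(e^{-\eps/k})$ under low privacy. We do not settle the following.
\begin{itemize}
\item \textbf{Computational Efficiency:} Can a polynomial-time $\eps$-DP algorithm beat $1/2$ by a constant for Max-Cut on all graphs? This is the remaining question of~\cite{DLM26}. Our efficient algorithms need a degree bound.
\item \textbf{Exact Constants:} A factor of two remains in Theorem~\ref{thm:A} as $\eps\to0$. For Max-Cut, the optimal ratio lies between $e^\eps/(1+e^\eps)$ and $1-e^{-\eps}/2$.
\item \textbf{Individual Predicates:} For large $\eps$, the distance from ratio $1$ is of order $e^{-\eps/k}$ in general, but of order $e^{-\eps}$ for Max-$k$XOR and Max-$k$SAT. What determines the exponent for a given predicate?
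\end{itemize}

\end{document}
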